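\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\def\endpf{$\Box$\medskip}
\def\P{{\bf P}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\F{{\cal F}}
\def\g{{\mathfrak g}}
\def\u{{\mathfrak u}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Algebraic cuts for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a reductive group acting linearly on a projective variety $X$. The highest weights in the homogeneous coordinate ring, divided by their degrees, are the rational points of the moment polytope $\Delta$. To cut $X$ along a polyhedron $P$ is to replace $\Delta$ by $P\cap\Delta$, changing the local structure of $X$ only over the boundary of $P$. Lerman \cite{Le} introduced this operation for circle actions on symplectic manifolds. Edidin and Graham \cite[Theorem 1]{EG} carried it out algebraically for $G=\Gm$. They showed that the cut is projective, decomposed it into an open subset of $X$ and a quotient of $X$, and described it near the quotient. Cuts by tori also preserve K\"ahler structures \cite{BGL}.

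Suppose now that $G$ is not abelian. A symplectic cut was defined by Woodward \cite{Wo1} and Meinrenken \cite{Me}, but it need not be algebraic. Using work of Tolman \cite{To}, Woodward found a cut of a flag variety with no invariant K\"ahler structure. Martens and Thaddeus \cite{MT} proved that the cut is algebraic when the outward normals of $P$ are dominant, which includes the cuts of Paradan \cite{Pa}. For multiplicity free manifolds, the existence of invariant K\"ahler structures can be decided by the theory of spherical varieties \cite{Wo2,CPV}.

In this paper we decide, for each individual $X$ and $P$, whether the cut is algebraic. The answer involves the spherical roots of $X$, which Knop attached to an arbitrary $G$-variety. It is this: {\em the outward normals of $P$ must be nonnegative on every spherical root which is a combination of simple roots whose walls have a common point in $P\cap\Delta$.} Theorem \ref{t.cut} constructs the cut under this condition and extends the three parts of the theorem of Edidin and Graham to it. Here $X$ may be singular. Theorem \ref{t.converse} shows that if the condition fails, then no projective variety has the required local structure. Theorem \ref{t.kahler} goes beyond algebraic varieties. For every compact K\"ahler Hamiltonian manifold and every admissible $P$, it gives a necessary and sufficient condition for the symplectic cut to have an invariant K\"ahler structure. For projective manifolds the two conditions agree. The main outside input is Knop's theorem that spherical roots are linearly independent.

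Throughout, $G$ is a split connected reductive group over a field $k$, and either $k$ has characteristic zero or $G$ is a torus. Nonabelian groups in positive characteristic are not treated. Statements about points and translates are meant over $\bar k$. We fix a Borel subgroup $B=TU$ with simple roots $S$. For $a$ in the positive Weyl chamber, $S_a$ is the set of simple roots orthogonal to $a$, and $Q_a=L_aU_a\supset B$ is the corresponding parabolic subgroup. A {\em $G$-domain} is a finitely generated, geometrically integral $k$-algebra with a rational $G$-action. We write
$$
P=\{\lambda \mid \<\beta_i,\lambda\>\le c_i,\ i=1,\ldots,r\},
$$
where the $\beta_i$ are cocharacters of $T$. For $a\in P$, we let $I(a)$ be the set of $i$ with $\<\beta_i,a\>=c_i$. Finally $\Delta_P=P\cap\Delta$ and $\Delta_i=\{a\in\Delta_P\mid i\in I(a)\}$.

\section{Algebraic cuts}

\subsection{Tails and cross-sections}

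Let $A=\bigoplus A_\lambda$ be the isotypic decomposition of a $G$-algebra. Suppose that $f_1,f_2,f_3\in A$ are highest weight vectors of weights $\lambda_1,\lambda_2,\lambda_3$, and that $f_3$ lies in the product of the modules generated by $f_1$ and $f_2$. Then $\lambda_1+\lambda_2-\lambda_3$ is called a {\em tail} of $A$, and we call the $f_j$ its {\em witnesses}. If $A$ has a grading preserved by $G$, the witnesses can be taken homogeneous. Every $G$-invariant valuation $v$ satisfies
\begin{equation}\label{e.witness}
v(f_3)\ge v(f_1)+v(f_2).
\end{equation}
Tails are sums of simple roots. Let $C(A)$ be the convex cone they generate. Knop's theorem \cite[Theorem 1.3]{Kn2} (see also \cite{AB}) says that {\em if $A$ is a $G$-domain, then $C(A)$ is generated by a linearly independent set of weights.} A torus has no tails, so in arguments about tails we may assume that $k$ is algebraically closed of characteristic zero.

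We use three standard facts \cite{Po,Ti}. A $G$-algebra $A$ is finitely generated, integral or normal if and only if $A^U$ is. If $A$ is a $G$-domain, then $A^{U_a}$ is an $L_a$-domain with fraction field $(\Frac A)^{U_a}$. An invariant valuation extends to an invariant valuation along any dominant rational map of $G$-varieties.

Let $A$ be a $G$-domain and $\beta$ a cocharacter with $\beta\ge0$ on $C(A)$. The subspaces $\bigoplus_{\<\beta,\lambda\>\le m}A_\lambda$ form a multiplicative filtration. The associated graded algebra $\gr_\beta A$ is a contraction in the sense of \cite{Po}. It is the module $A$, with the product which keeps only the components whose tail is killed by $\beta$. Its algebra of $U$-invariants is $A^U$, so it is a $G$-domain. Hence
$$
v_\beta(f)=-\max\{\<\beta,\lambda\>\mid f_\lambda\ne0\}
$$
is an invariant valuation.

\begin{lemma}\label{l.tails}
Let $A$ be a $G$-domain.

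$(a)$ Let $g$ be a $B$-eigenvector of weight $\lambda$ in a $G$-field containing $A$. If $g$ is algebraic over $\Frac A$, then every extension of $v_\beta$ takes the value $-\<\beta,\lambda\>$ on $g$.

$(b)$ If $A'\supset A$ is a $G$-domain algebraic over $\Frac A$, then $C(A')=C(A)$.

$(c)$ The cone of the $L_a$-domain $A^{U_a}$ is $C(A)\cap\spn S_a$.
\end{lemma}

Proof: A $B$-eigenvector in $\Frac A$ is a quotient of highest weight vectors of $A$, so (a) holds for it. In general, the coefficients of the minimal polynomial $g^m+a_1g^{m-1}+\cdots+a_m$ are zero or $B$-eigenvectors, $a_j$ having weight $j\lambda$. The Newton polygon is therefore a single segment, which gives (a). For (b), let $\beta\ge0$ on $C(A)$ and extend $v_\beta$ invariantly. By (a) and (\ref{e.witness}), $\beta\ge0$ on $C(A')$. The other inclusion is clear.

For (c), recall that $V(\lambda)^{U_a}$ is the simple $L_a$-module of highest weight $\lambda$, and is the sum of the weight spaces of $V(\lambda)$ with weights in $\lambda+\spn S_a$. Thus a tail of $A^{U_a}$ is a tail of $A$ lying in $\spn S_a$. Conversely, consider a surjection $V(\lambda_1)\otimes V(\lambda_2)\to V(\lambda_3)$ with $\lambda_1+\lambda_2-\lambda_3\in\spn S_a$. Comparing weights shows that it maps $V(\lambda_1)^{U_a}\otimes V(\lambda_2)^{U_a}$ onto $V(\lambda_3)^{U_a}$. \endpf

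We recall the local structure theorem \cite{BLV}, in the form given in \cite{Kn1}. Let $f_1,\ldots,f_m\in A$ be $Q_a$-eigenvectors of weights $\lambda_j$, with product $f$. Let $p_j$ be scalars such that $b=\sum p_j\lambda_j$ satisfies $\<\gamma^\vee,b\>\ne0$ for all roots $\gamma$ of $U_a$. The map
$$
\psi:\Spec A[1/f]\to\g^*,\qquad \psi(x)(e)=\sum p_j\,(ef_j)(x)/f_j(x),
$$
is $Q_a$-equivariant. It takes values in $b+{\mathfrak q}_a^\perp$, on which $U_a$ acts simply transitively. Writing $e_{\pm\gamma}$ for root vectors, we obtain a polynomial ring
\begin{equation}\label{e.local}
A[1/f]=A[1/f]^{U_a}[\,g_\gamma\,],\qquad g_\gamma=\sum p_j\,(e_{-\gamma}f_j)/f_j .
\end{equation}

A {\em polarized $G$-variety} is $X=\Proj R$, where $R\neq k$ is a graded $G$-domain with $R_0=k$. Its {\em spherical roots} are the elements of a linearly independent set $\Sigma$ generating $C(R)$; their lengths will not matter. A highest weight vector $f\in R_n$, $n>0$, of weight $na$ is said to {\em lie over} $a$. Such an $f$ exists exactly when $a$ is a rational point of $\Delta$. It is a $Q_a$-eigenvector, so (\ref{e.local}) gives
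$$
X_f\cong U_a\times Z_f,\qquad Z_f=\Spec k[X_f]^{U_a}.
$$
We call the $L_a$-variety $Z_f$ a {\em cross-section of $X$ over $a$}. The ring $R^{U_a}[1/f]$ is algebraic over both $k[Z_f][f]$ and $R^{U_a}$, so Lemma \ref{l.tails} gives
\begin{equation}\label{e.cone}
C(k[Z_f])=C(R^{U_a})=\mbox{the cone generated by }\Sigma\cap\spn S_a .
\end{equation}

Put $d_X(a)=\dim Z_f/\!/L_a$. This is the transcendence degree of the field of ratios of highest weight vectors of equal degree over $a$. Suppose that $a$ is in the relative interior of $\Delta$. Then $R^{U_a}=R^U$, and every homogeneous highest weight vector divides one lying over $a$. So the field of ratios is $k(X)^B$, and
\begin{equation}\label{e.dim}
\dim X-\dim U_a=\dim\Proj R^U=\dim\Delta+d_X(a).
\end{equation}
In particular, $d_X$ is constant on the relative interior of $\Delta$.

\subsection{Cutting along a polyhedron}

For the rest of Section 2 the $c_i$ are rational. We always make the following normalization.

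\medskip
(P1) Some point of $\Delta$ satisfies all the inequalities strictly, and no inequality can be omitted without changing $\Delta_P$.
\medskip

\noindent Then each $\Delta_i$ is a facet of $\Delta_P$, and its relative interior lies in that of $\Delta$. The definition of a nonabelian symplectic cut requires that the facets meet the walls perpendicularly:

\medskip
(P2) If $a\in\Delta_i$, then $\beta_i$ vanishes on $S_a$.
\medskip

\noindent Assume (P2), let $Z$ be a cross-section over $a\in\Delta_P$, and put $I=I(a)$. The $\beta_i$ with $i\in I$ map $\Gm^I$ to the center of $L_a$. So we can cut $Z$ as in \cite{EG}, using the antidiagonal action:
$$
Z^c=(Z\times\A^I)/\!/\Gm^I=\Spec\bigoplus_{\<\beta_i,\lambda\>\le0,\ i\in I}k[Z]_\lambda .
$$

\begin{defn}
An algebraic cut of $X$ along $P$ is a polarized $G$-variety $W$ with moment polytope $\Delta_P$ and the following property. Over each rational $a\in\Delta_P$, some cross-section of $W$ is $L_a$-isomorphic to $Z^c$ for some cross-section $Z$ of $X$ over $a$.
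\end{defn}

The condition announced in the introduction is
\begin{equation}\tag{$*$}
\<\beta_i,\sigma\>\ge0\quad\mbox{for all $i$, all $a\in\Delta_P$ and all }\sigma\in\Sigma\cap\spn S_a .
\end{equation}
Note that $a$ need not lie on $\Delta_i$.

Let $\Sigma'$ be the set of spherical roots on which every $\beta_i$ is nonnegative. By Knop's theorem, there is a cocharacter $\xi$ which is zero on $\Sigma'$ and positive on the rest of $\Sigma$. Put $R'=\gr_\xi R$ and $X'=\Proj R'$. These do not depend on $\xi$. If the $\beta_i$ are dominant, as in \cite{EG} and \cite{MT}, then $X'=X$. In all cases the $\beta_i$ are nonnegative on $C(R')$, so
$$
R_P=\bigoplus_{n\ge0}\ \bigoplus_{\lambda\in nP}R'_{n,\lambda}
$$
is a subalgebra of $R'$. Put $X_P=\Proj R_P$. Let $X'_{<P}\subset X'$ be the union of the translates of the sets $X'_f$, where $f$ lies over a point $a\in\Delta_P$ with $I(a)$ empty.

\begin{thm}\label{t.cut}
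$(a)$ $X_P$ is a projective $G$-variety of the same dimension as $X$, with moment polytope $\Delta_P$. It is normal if $R$ is.

$(b)$ There is a $G$-equivariant open embedding $X'_{<P}\hookrightarrow X_P$. Its complement is the union of the irreducible divisors
$$
D_i=\Proj\bigoplus_{n\ge0}\ \bigoplus_{\lambda\in n\Delta_i}(\gr_{\beta_i}R')_{n,\lambda}.
$$

$(c)$ Assume {\rm (P2)} and $(*)$. For every $f$ over a point $a\in\Delta_P$,
$$
X'_f\cong X_f\cong U_a\times Z_f\qquad\mbox{and}\qquad (X_P)_f\cong U_a\times Z_f^c .
$$
The translates of the sets $(X_P)_f$ cover $X_P$. In particular, $X_P$ is an algebraic cut of $X$ along $P$.
\end{thm}

Proof: The algebra $R_P^U=\bigoplus_{\lambda\in nP}R^U_{n,\lambda}$ is the algebra of invariants of an action of $\Gm^r$ on $R^U[z_1,\ldots,z_r]$. It is therefore a finitely generated domain, normal if $R$ is. The same then holds for $R_P$. This proves (a), except for the dimension, which will follow from (b) because $R$ and $R'$ have the same Hilbert function.

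Let $f$ lie over a point with $I(a)$ empty, and let $g\in R'$ be homogeneous. Then $gf^m\in R_P$ for large $m$. So the inclusion $R_P\subset R'$ identifies $X'_f$ with $(X_P)_f$, and likewise for translates of $f$. This gives the open embedding. Its complement is defined by $\bigcap{\mathfrak p}_i$, where ${\mathfrak p}_i$ is the sum of the components $(R_P)_{n,\lambda}$ with $\<\beta_i,\lambda\><c_in$. Each ${\mathfrak p}_i$ is an ideal, and $R_P/{\mathfrak p}_i$ is the ring in the statement. It is a domain, as a subring of $\gr_{\beta_i}R'$. Apply (\ref{e.dim}) to $D_i$ and to $X$, at a rational point of the relative interior of $\Delta_i$. This gives $\dim D_i=\dim X-1$, proving (b).

Now assume $(*)$. By (\ref{e.cone}), $\xi$ kills every tail of $R^{U_a}$. Hence $(R')^{U_a}=R^{U_a}$ as algebras, and $X'$ has cross-section $Z_f$. Let $n$ be the degree of $f$. An element $g\neq0$ of $k[Z_f]_\lambda$ satisfies $gf^m\in R_P$ for large $m$ if and only if $\lambda+mna\in mnP$ for large $m$. This means that $\<\beta_i,\lambda\>\le0$ for $i\in I(a)$. So the cross-section of $X_P$ is $Z_f^c$. Finally, each $(R_P)_n$ is spanned by translates of highest weight vectors. \endpf

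{\bf Remark.} Take $G=\Gm$ and $P=\{\lambda\le0\}$. In the notation of \cite{EG}, we have $X_P=X_c$, $X'_{<P}=X_{>0}$ and $D_1=X_r$, and the charts over $0$ make up $X^s\times^T\A^1$. This recovers \cite[Theorem 1]{EG} for projective $X$, over any field.

\subsection{The obstruction}

\begin{thm}\label{t.converse}
Assume {\rm (P2)}. Then $X$ has an algebraic cut along $P$ if and only if $(*)$ holds.
\end{thm}

Proof: One direction is Theorem \ref{t.cut}. For the other we may assume that $k$ is algebraically closed of characteristic zero. Let $W=\Proj A$ be an algebraic cut. The varieties $Z$ and $Z^c$ have the same $L_a$-invariant functions. They also have the same function field, because by (P1) $k[Z]$ has a highest weight on which all $\beta_i$, $i\in I(a)$, are negative. By Lemma \ref{l.tails} and (\ref{e.cone}),
\begin{equation}\label{e.same}
d_W(a)=d_X(a),\qquad C(A^{U_a})=C(R^{U_a})
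\end{equation}
for all rational $a\in\Delta_P$. Normalizing $A$ replaces $A^U$ by a finite extension, and changes neither the polytope nor (\ref{e.same}). So assume that $A$ is normal.

Fix $i$, and grade $A^U$ by $\ell=c_in-\<\beta_i,\lambda\>\ge0$. The elements of positive degree span a prime ideal ${\mathfrak p}$, and $A^U/{\mathfrak p}$ has polytope $\Delta_i$. By (\ref{e.same}), $d_W$ takes the same value on the relative interiors of $\Delta_P$ and $\Delta_i$. Applying (\ref{e.dim}) to the $T$-domains $A^U$ and $A^U/{\mathfrak p}$, we see that ${\mathfrak p}$ has height one. Since $A^U$ is normal, every discrete valuation with center ${\mathfrak p}$ is a positive multiple of the valuation given by the lowest $\ell$-degree.

It suffices to check $(*)$ at rational points $a$, since each closed face of the chamber meets $\Delta_P$ in a rational polytope. If $a\in\Delta_i$, it holds by (P2). Otherwise choose $f\in A$ over $a$, so that $f\in{\mathfrak p}$.

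We claim that some component $D$ of the divisor of $f$ in $\Spec A$ has center ${\mathfrak p}$ on $A^U$. Suppose not. The centers of the components are nonzero primes different from ${\mathfrak p}$, so none is contained in ${\mathfrak p}$. Choose $g\in A^U-{\mathfrak p}$ lying in all of them. By normality, $g^m/f\in A$ for large $m$. This element is $U$-invariant, so $g^m\in fA^U\subset{\mathfrak p}$, a contradiction.

Since $f$ is an eigenvector of the connected group $L_a$, the order of vanishing along $D$ is an $L_a$-invariant valuation. On homogeneous highest weight vectors it is a fixed positive multiple of $\ell$. Now (\ref{e.witness}), applied to $L_a$, shows that $\beta_i\ge0$ on $C(A^{U_a})$. By (\ref{e.same}) and (\ref{e.cone}), this is $(*)$. \endpf

\section{K\"ahler structures and algebraic cuts}

\subsection{Review of symplectic cuts}

Now $k=\C$, and $K\subset G$ is a maximal compact subgroup containing the compact form of $T$. Let $(M,\omega)$ be a compact connected Hamiltonian $K$-manifold with moment map $\mu$. We regard $\mu(x)$ as a linear form on $\g$. The sign is fixed so that the action $z\mapsto u^{-1}z$ of the circle on $\C$ has moment map $|z|^2/2$. Let $\Phi(x)$ be the point of the positive chamber conjugate to $\mu(x)$. Then $\Delta=\Phi(M)$ is a convex polytope, and the fibers of $\mu$ are connected \cite{Ki}. For a projective manifold, $\Delta$ is the polytope of Section 2. We refer to \cite{LMTW,Me,Wo1} for the facts in the next two paragraphs.

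The symplectic cross-section $Y_a$ is the preimage of a small invariant neighborhood of $a$ in ${\mathfrak k}_a^*$. The principal cross-section $Y$ is the preimage of the open face of the chamber which contains the relative interior of $\Delta$. It is connected, and $KY$ is open and dense. We write $S_0$ and $Q_0=L_0U_0$ for the data attached to this face. The derived group of $K\cap L_0$ acts trivially on $Y$. For a cocharacter $\xi$, the function $\<\xi,\Phi\>$ generates on $KY$ the circle action
$$
\varphi_u(ky)=k\,\xi(u)\,y\qquad(k\in K,\ y\in Y).
$$
These actions commute with $K$ and with each other. They extend over any open subset of $\Delta$ above which $\<\xi,\Phi\>$ is smooth. This function is smooth near $\Phi^{-1}(a)$ if $\xi$ vanishes on $S_a$.

We now allow the $c_i$ to be real. Assume that $\Delta_P$ is nonempty, and discard the inequalities with $\Delta_i$ empty. The polyhedron $P$ is {\em admissible} if (P2) holds and if, for each $a\in\Delta_P$, the torus $(S^1)^{I(a)}$ acts on $\mu^{-1}(a)$ through the $\beta_i$ with finite stabilizers. The functions $\<\beta_i,\Phi\>$, $i\in I(a)$, then have independent differentials there, so (P1) holds. The symplectic cut $M_P$ is a compact connected Hamiltonian $K$-orbifold with polytope $\Delta_P$. It is glued from the reductions of open subsets of $M\times\C^I$ by the actions $(x,z)\mapsto(\varphi_ux,u^{-1}z)$ of $(S^1)^I$, at the levels
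\begin{equation}\label{e.level}
\<\beta_i,\Phi(x)\>+|z_i|^2/2=c_i\qquad(i\in I).
\end{equation}

Let $\mu(x)=a\in\Delta$. Let $H_x$ be the complexification of the stabilizer $K_x$, and let $V_x$ be the symplectic slice at $x$, viewed as a unitary $K_x$-module. The {\em local model} at $x$ is the affine $L_a$-variety
$$
E_x=L_a\times^{H_x}V_x .
$$
Put $C_x=C(\C[E_x])$. This cone depends only on the symplectic data. The same definitions apply to orbifolds, where $H_x$ maps to $L_a$ with finite kernel.

By a {\em K\"ahler structure} we mean a $K$-invariant complex structure compatible with the given symplectic form.

\begin{thm}\label{t.kahler}
Let $M$ be a compact connected Hamiltonian $K$-manifold with a K\"ahler structure, and let $P$ be admissible. Then $M_P$ has a K\"ahler structure if and only if every $\beta_i$ is nonnegative on $C_x$ for every $x\in\mu^{-1}(\Delta_P)$.
\end{thm}

The proof occupies the next four subsections.

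\subsection{Local models and general orbits}

Let $N$ be a compact connected Hamiltonian $K$-orbifold, with effective charts and a K\"ahler structure. Then $G$ acts holomorphically on $N$. We need the following fact.

\medskip
(S) Let $a\in\Phi(N)$. Each $x\in\mu^{-1}(a)$ has a $Q_a$-stable open neighborhood $N_x\cong Q_a\times^{H_x}V_x^\circ$, where $V_x^\circ$ is the union of the $H_x$-translates of a ball about $0$ in $V_x$. The union of the $N_x$ is dense in $N$.
\medskip

\noindent In particular, $N_x/U_a$ is an open subset of $E_x$.

For manifolds, compact or not, with a holomorphic $G$-action, (S) comes from two theorems applied to the zero level of $N\times G/Q_a$. One is the holomorphic slice theorem \cite{Sj1}; the slice can be moved into $N\times\{Q_a\}$ by the unipotent radical opposite to $U_a$. The other says that the set of semistable points of a connected K\"ahler manifold is dense if it is nonempty \cite{HH}. An orbifold of dimension $n$ is reduced to this case by passing to its holomorphic frame bundle, which is a manifold acted on by $G\times GL_n$. For a frame $e$ put $\rho(e)=\log(1+|e|^2)-\frac1{2n}\log|\det e|^2$. Then $\omega+\epsilon\, i\partial\bar\partial\rho$ is a K\"ahler form on the frame bundle for small $\epsilon>0$, and its reduction by $U(n)$ at zero is $(N,\omega,\mu)$.

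\begin{lemma}\label{l.character}
Let $x\in N$ and $e\in\g_x$. Then $\mu(gx)(\Ad_ge)$ is independent of $g\in G$. It is zero if $e$ is nilpotent.
\end{lemma}

Proof: The form $\bar\partial(\mu(e))$ is a multiple of the contraction of $\omega$ with the holomorphic vector field of $e$. So it vanishes at the zeros of that field. Applying this to $\Ad_ge$ at $gx$, we see that our function of $g$ is holomorphic. It is also left $K$-invariant, hence constant. If $e$ is nilpotent, then $\Ad_ge$ can be made arbitrarily small, while $\mu$ is bounded. \endpf

For an algebraic subgroup $H\subset G$, let $H_u$ be the subgroup generated by its unipotent elements. Then $H^\circ/H_u$ is a torus. The group $H_u$ has no characters, so $G/H_u$ is quasi-affine. Define $C(G/H)=C(\C[G]^{H_u})$.

\begin{lemma}\label{l.orbit}
$(a)$ If $A\subset\C[G]^{H_u}$ is a $G$-domain with $\Frac A\supset\C(G/H)$, then $C(A)=C(G/H)$. In particular, $C(G/H)$ is simplicial.

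$(b)$ If $E$ is an affine $G$-variety, then $C(\C[E])=C(Gz)$ for general $z\in E$.

$(c)$ For general $y\in G/H$, the cone of the homogeneous $L_a$-space $U_a\backslash Q_ay$ is $C(G/H)\cap\spn S_a$.
\end{lemma}

Proof: (a) Let $\beta\ge0$ on $C(A)$, and extend $v_\beta$ to an invariant valuation $v$ of $\C(G)$. A tail $\tau$ of $\C[G]^{H_u}$ has witnesses which are eigenvectors for the right action of $H^\circ$. Then $f_3/f_1f_2$ lies in $\C(G/H^\circ)$, so it is algebraic over $\Frac A$. By Lemma \ref{l.tails}(a) and (\ref{e.witness}), $\<\beta,\tau\>=v(f_3/f_1f_2)\ge0$.

(b) Every tail of $\C[\overline{Gz}]$ is a tail of $\C[E]$. Conversely, choose finitely many tails generating $C(\C[E])$. If their witnesses do not vanish at $z$, they are tails of $\C[\overline{Gz}]$. Now apply (a).

(c) Take $A$ as in (a), with fraction field $\C(G/H_u)$. By Rosenlicht's theorem, a general $L_a$-orbit in $\Spec A^{U_a}$ is $U_a\backslash Q_a\hat y$, with $\hat y\in G/H_u$ general. Let $y$ be the image of $\hat y$. The images of $Q_a\cap G_{\hat y}$ and $Q_a\cap G_y$ in $L_a$ have the same unipotent elements. So (c) follows from (b) and Lemma \ref{l.tails}(c). \endpf

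From now on $M$ has a K\"ahler structure. Its stabilizers $G_y$ are algebraic subgroups \cite{Fu}, so the cones $C(Gy)$ are defined.

\begin{lemma}\label{l.face}
Let $a\in\Delta$. The cone $C_x$ is the same for all $x\in\mu^{-1}(a)$; call it $C_a$. For all $y$ in a dense open $G$-stable subset of $M$,
$$
C_a=C(Gy)\cap\spn S_a .
$$
In particular, $C_a$ depends only on $S_a$.
\end{lemma}

Proof: By (S) and Lemma \ref{l.orbit}(b), $C_x=C(U_a\backslash Q_ay)$ for $y$ in a dense open subset of $N_x$. So $C_x=C_{x'}$ when $N_x$ meets $N_{x'}$. Since $\mu^{-1}(a)$ is connected, $C_x$ is constant. The union of these open subsets is dense in $M$. A $G$-orbit which meets this union meets it in an open set, and so in a point to which Lemma \ref{l.orbit}(c) applies. \endpf

The next lemma is of a kind familiar from Knop's work on collective functions; compare \cite{Kn3}.

\begin{lemma}\label{l.smooth}
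If a cocharacter $\xi$ vanishes on $C_a$, then $\<\xi,\Phi\>$ is smooth near $\Phi^{-1}(a)$.
\end{lemma}

Proof: Let $\mu(x)=a$. Giving $\C[E_x]_\lambda$ the degree $\<\xi,\lambda\>$ defines a grading of the algebra, hence an action of $\C^*$ commuting with $L_a$. Embed $E_x$ as a closed subvariety of a unitary $(K_a\times S^1)$-module. The closed orbit $L_a/H_x$ contains a zero of the $K_a$-moment map, with stabilizer $K_x$ and symplectic slice $V_x$. By the local normal form, an invariant neighborhood of this point is isomorphic to a neighborhood of $K_ax$ in $Y_a$, with moment map $\mu-a$.

The moment image of an affine variety meets the positive chamber in the cone spanned by the highest weights of its coordinate ring \cite[Section 4]{Sj2}. For $L_a\times\C^*$ these weights have the form $(\lambda,\<\xi,\lambda\>)$. So near $K_ax$ in $Y_a$, the function $\<\xi,\Phi-a\>$ is the moment map of the circle, and is smooth. Since $KY_a=K\times^{K_a}Y_a$, the lemma follows. \endpf

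\subsection{Necessity}

Suppose that $N=M_P$ has a K\"ahler structure. Let $x\in M$ have $\mu(x)=a\in\Delta_P$, put $I=I(a)$, and let $\bar x\in N$ be the class of $(x,0)$. The cross-section of $N$ at $a$ is the reduction of $Y_a\times\C^I$. The stabilizer of $\bar x$ is $K_x\times(S^1)^I$, and its symplectic slice is $V_x\oplus\C^I$. Therefore
\begin{equation}\label{e.model}
E_{\bar x}=(E_x\times\C^I)/(\C^*)^I ,
\end{equation}
a geometric quotient by the antidiagonal action. It contains $E_x$ as the open set where all $z_i\ne0$. By Lemma \ref{l.tails}(b), $C_{\bar x}=C_a$.

Fix $i$ and $a\in\Delta_P$, and write $\beta=\beta_i$. We must show that $\beta\ge0$ on $C_a$. If $a\in\Delta_i$ this follows from (P2), so assume that $\<\beta,a\><c_i$.

Choose $y_0\in N$ such that $b=\mu(y_0)$ lies in $\Delta_P$ and $I(b)=\{i\}$. By (S), $N_{y_0}=U_b\times Z$, where $Z$ is an $L_b$-stable open subset of $E_{y_0}$. In the coordinates (\ref{e.model}) we have $\beta(s)[w,z]=[w,sz]$. The set $D=\{z=0\}\subset Z$ is connected, is fixed by $\beta$ and contains $y_0$. So $\<\beta,\mu\>=c_i$ on $D$. By the density in (S), there is an $\bar x\in\mu^{-1}(a)$ such that $N_{\bar x}$ meets $N_{y_0}$.

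We claim that $N_{\bar x}$ does not meet $D$. Suppose that $p=gv\in D$, with $g\in Q_a$ and $v\in V_{\bar x}^\circ$. Then $\beta'=g^{-1}\beta g$ takes values in the image of $H_{\bar x}$. After changing $g$ and $v$ by an element of $H_{\bar x}$, we may assume that $\beta'(S^1)\subset K$. The segment from $v$ to $\bar x$ is fixed by $\beta'$, so $\<\beta',\mu\>$ is constant on it. Since $a$ is a character of ${\mathfrak q}_a$, Lemma \ref{l.character} gives
$$
c_i=\<\beta,\mu(p)\>=\<\beta',\mu(v)\>=\<\beta',a\>=\<\beta,a\>,
$$
a contradiction.

Let $f_1,f_2,f_3$ witness a tail of $\C[E_{\bar x}]$. They pull back to holomorphic $B$-eigenfunctions on $N_{\bar x}$. Choose $y=[w,z]\in Z\cap N_{\bar x}$ at which none of them vanishes. For each $j$ consider
$$
h_j(l,s)=s^{\<\beta,\lambda_j\>}f_j(l\beta(s)y)\qquad(l\in L_a,\ s\in\C^*).
$$
This is a regular function on $L_a\times\C^*$, and $h_j(1,s)=f_j(y)$.

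We show that $h_j$ has no pole along $s=0$. If it had a pole of order $m>0$, then $s^mh_j$ would vanish at $(1,0)$ without being divisible by $s$. So $h_j$ would have zeros $(l_n,s_n)\to(1,0)$ with $s_n\neq0$. The points $p_n=l_n\beta(s_n)y$ lie in $N_{\bar x}$ and tend to $[w,0]\in D$. Write $p_n=u_n[w_n,z_n]$, with $u_n\in U_b$ and $(w_n,z_n)\to(w,0)$. By the claim, $z_n\ne0$. Hence $[w_n,z]=\beta(z/z_n)u_n^{-1}p_n$ lies in $Bp_n$, and $f_j$ vanishes there. But these points tend to $y$, and $f_j(y)\ne0$.

It follows that $s^{\<\beta,\lambda_j\>}g(\beta(s)y)$ is bounded as $s\to0$, for every $g$ in the $L_a$-module generated by $f_j$. So
$$
s^{\<\beta,\lambda_1+\lambda_2\>}f_3(\beta(s)y)=s^{\<\beta,\lambda_1+\lambda_2-\lambda_3\>}f_3(y)
$$
is bounded. Thus $\beta$ is nonnegative on the tail. This proves the ``only if'' part of Theorem \ref{t.kahler}.

\subsection{The weights of a K\"ahler structure}

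A K\"ahler manifold has no coordinate ring to contract, so we will contract the complex structure itself. Give $TM\otimes\C$ the Hermitian form $h(v,w)=-i\omega(v,\bar w)$. A compatible complex structure is the same thing as an involutive Lagrangian subbundle $\F=T^{0,1}M$ on which $h$ is negative definite.

Let $y\in Y$. Complexifying the infinitesimal action of $K$ gives an $h$-orthogonal decomposition
$$
T_yM\otimes\C=\u_0\oplus\u_0^-\oplus(T_yY\otimes\C).
$$
On $\u_0\oplus\u_0^-$ the symplectic form is that of the coadjoint orbit. Both summands are isotropic, and $h$ is positive on $\u_0$ and negative on $\u_0^-$. Thus the $(1,0)$-part of a nonzero $e\in\u_0$ is longer than its $(0,1)$-part. The real vector with the same $(1,0)$-part is therefore not $h$-orthogonal to $e$, and so is not tangent to $Y$. Hence the $U_0$-orbits are transversal to $Y$.

If a Lagrangian subspace meets $\u_0$ trivially, its {\em reduction} is the projection to $T_yY\otimes\C$ of its intersection with $\u_0\oplus(T_yY\otimes\C)$. This is a Lagrangian subspace of $T_yY\otimes\C$, and it varies continuously. The reduction $\F'_y$ of $\F_y$ is negative. So $\F_y$ is the graph of a linear map
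$$
q(y):\u_0^-\oplus\F'_y\to\u_0\oplus\overline{\F'_y}
$$
of norm less than one. Let $T$ act on $T_yM\otimes\C$, by the adjoint action on $\u_0\oplus\u_0^-$ and trivially on $T_yY\otimes\C$. Decompose $q=\sum q_\tau$ into weight components. Then $t\F_y$ is the graph of $\sum\tau(t)q_\tau(y)$.

The proof of the next lemma uses Knop's device \cite{Kn1} of writing a covector as a combination of logarithmic differentials of highest weight vectors.

\begin{lemma}\label{l.weights}
If $q_\tau(y)\ne0$, then $\tau\in C(Gy)$.
\end{lemma}

Proof: Let $O=Gy=G/H$. The orthogonal complement of $T_yO$ is a complex subspace of $T_yY$ and contributes nothing to $q$. So we may compute $q$ on the K\"ahler manifold $O$, with cross-section $Y\cap O$. Let $\hat Y$ be the preimage of $Y\cap O$ in $\hat O=G/H_u$. By transversality, every nonempty $U_0$-stable Zariski open subset of $\hat O$ meets $\hat Y$ in a dense set.

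Choose a $G$-domain $A\subset\C[\hat O]$ with fraction field $\C(\hat O)$, stable under the right action of $H^\circ$. Choose generators $f_1,\ldots,f_m$ of $A^U$ which are eigenvectors of $T$ and of $H^\circ$. Let $\lambda_j$ be their weights and $f$ their product. Each $f_j$ is nonzero at some point of $\hat Y$, and such a point is fixed by the derived group of $L_0$. So the $\lambda_j$ are orthogonal to $S_0$. Thus the $f_j$ are $Q_0$-eigenvectors, and $A^{U_0}=A^U$.

Let $\beta$ be a cocharacter which is nonnegative on $C(A)=C(O)$. We must show that $\<\beta,\tau\>\ge0$.

Call $\hat y\in\hat Y$ {\em good} if $f(\hat y)\ne0$ and the $df_j$ span the annihilator of $\u\hat y$. By Rosenlicht's theorem the good points are dense in $\hat Y$. Let $b$ be the value of $\mu$ at the image of a good point $\hat y$. It vanishes on $\u$. It also vanishes on $\g_{\hat y}$ by Lemma \ref{l.character}, since this Lie algebra is spanned by nilpotent elements. Hence there are scalars $p_j$ such that $\psi(\hat y)=b$, in the notation of (\ref{e.local}). In particular $\sum p_j\lambda_j=b$, and $g_\gamma(\hat y)=0$ for all roots $\gamma$ of $U_0$.

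We first prove:
\begin{equation}\label{e.vanish}
\mbox{if $g\in A_\lambda$ has $T$-weight $\eta$ and $\<\beta,\lambda-\eta\><0$, then $g=0$ on $\hat Y$.}
\end{equation}
It suffices to check this at a good point $\hat y$. Use (\ref{e.local}) to write $g$ as a polynomial in the $g_\gamma$, with coefficients in $A^U[1/f]$. Formula (\ref{e.local}) also holds for $\gr_\beta A$, with the same $f_j$ and $p_j$. So $v_\beta(g_\gamma)=0$, and the initial forms of the $g_\gamma$ are algebraically independent over $A^U[1/f]$. Therefore $v_\beta(g)$ is the minimum of $v_\beta$ on the coefficients. If the constant coefficient were nonzero, it would be a $B$-eigenvector of weight $\eta$. Its valuation would be $-\<\beta,\eta\><-\<\beta,\lambda\>=v_\beta(g)$, which is impossible. So it is zero, and $g(\hat y)=0$. This proves (\ref{e.vanish}).

By continuity we may assume that $y$ is the image of a good point. The $g_\gamma$ are $H^\circ$-invariant, so they define holomorphic functions on $O$ near $y$. They have three properties.

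$(i)$ $(e_\delta g_\gamma)(y)=b([e_\delta,e_{-\gamma}])$, which is nonzero exactly when $\delta=\gamma$.

$(ii)$ If $\<\beta,\gamma\><0$, then $g_\gamma$ vanishes on $Y\cap O$. This is (\ref{e.vanish}) for the vectors $e_{-\gamma}f_j$.

$(iii)$ If $\<\beta,\gamma+\delta\><0$, then $(e_{-\delta}g_\gamma)(y)=0$. Indeed (\ref{e.vanish}) applies to $e_{-\delta}e_{-\gamma}f_j$, and to at least one of $e_{-\gamma}f_j$ and $e_{-\delta}f_j$.

The covectors $s^{\<\beta,\gamma\>}dg_\gamma\circ\beta(s)^{-1}$ annihilate $\beta(s)\F_y$. By $(i)$--$(iii)$ they have limits as $s\to0$, and the limits restrict to a basis of $\u_0^*$. So the limit of $\beta(s)\F_y$ in the Lagrangian Grassmannian meets $\u_0$ trivially. Its reduction is $\F'_y$, by continuity. Hence the limit is transversal to $\u_0\oplus\overline{\F'_y}$, and is again a graph. Thus $\sum s^{\<\beta,\tau\>}q_\tau(y)$ converges as $s\to0$, which proves the lemma. \endpf

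Let $\Theta$ be the set of $\tau$ for which $q_\tau$ is not identically zero. Holomorphic families like those of the next lemma are familiar from the theory of the homogeneous Monge--Amp\`ere equation \cite{Do}.

\begin{lemma}\label{l.disc}
Let $\xi_1,\ldots,\xi_m$ be cocharacters which are nonnegative on $\Theta$. Let $M'$ be the preimage under $\Phi$ of an open set, and suppose that all $\<\xi_j,\Phi\>$ are smooth on $M'$. Let $\varphi$ be the action of $(S^1)^m$ they generate. Then the family $\F_t=\varphi_t^*\F$, $t\in(S^1)^m$, extends uniquely to a smooth family of K\"ahler structures on $M'$, parametrized by the closed unit polydisc and holomorphic in $t$. It satisfies $\varphi_u^*\F_t=\F_{ut}$.
\end{lemma}

Proof: Let $y\in Y\cap M'$ and $t\in(S^1)^m$, and put $\xi(t)=\prod\xi_j(t_j)$. The map $\xi(t)^{-1}\circ\varphi_t$ sends $ky$ to $\xi(t)^{-1}k\xi(t)y$. Since $\F$ is $K$-invariant, it follows that $(\F_t)_y$ is the graph of
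$$
\sum_\tau\ \prod_jt_j^{\<\xi_j,\tau\>}\ q_\tau(y).
$$
This is a polynomial in $t$. Its norm is less than one on the torus, hence on the polydisc by the maximum principle. So at $y$, and by equivariance at every point of $KY\cap M'$, the family extends holomorphically to a family of negative Lagrangians.

Now write $\F_t$ as the graph of $\kappa_t:\F\to\overline\F$. The tensor $\kappa$ is smooth on $M'\times(S^1)^m$. Its Fourier coefficients with a negative index vanish on the dense set $KY\cap M'$, hence everywhere. So its Fourier series extends it smoothly to the closed polydisc, holomorphically in $t$. The norm remains less than one. The equations saying that $\F_t$ is Lagrangian, involutive and $K$-invariant, and that $\varphi_u^*\F_t=\F_{ut}$, are holomorphic in $t$. They hold on the torus, so they hold on the polydisc. \endpf

\subsection{Sufficiency}

Assume that every $\beta_i$ is nonnegative on $C_a$ for all $a\in\Delta_P$.

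We may assume that $\omega$ is real analytic. Indeed, Yau's theorem, applied to an invariant real analytic volume form, gives an invariant real analytic K\"ahler form in the class of $\omega$. The equivariant Moser theorem identifies the two Hamiltonian manifolds. The $q_\tau$ are then analytic on the connected manifold $Y$. So on a dense open subset of $Y$, all $q_\tau$ with $\tau\in\Theta$ are nonzero.

Choose $y$ in this subset so that the formula of Lemma \ref{l.face} holds for each of the finitely many sets $S_a$, $a\in\Delta$. Put $C=C(Gy)$. This cone is simplicial, and it contains $\Theta$ by Lemma \ref{l.weights}. Each $C_a=C\cap\spn S_a$ is a face of $C$. Because $C$ is simplicial, the sum of the faces $C_a$, $a\in\Delta_P$, is again a face. Choose a cocharacter $\xi\ge0$ on $C$ which vanishes exactly on this face. For a large integer $m$, all $\beta_i+m\xi$ are nonnegative on $C$. By Lemma \ref{l.smooth}, $\<\xi,\Phi\>$ is smooth over a neighborhood $\Omega$ of $\Delta_P$ in $\Delta$.

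Put $\ell_i=c_i-\<\beta_i,\Phi\>$. After shrinking $\Omega$, we can choose $\epsilon>0$ such that $\ell_i$ is smooth wherever $\Phi\in\Omega$ and $\ell_i<2\epsilon$. For $I\subset\{1,\ldots,r\}$ let
$$
M_I=\{x\in\Phi^{-1}(\Omega)\mid\ell_i(x)<2\epsilon\mbox{ for }i\in I,\ \ell_i(x)>\epsilon\mbox{ for }i\notin I\}.
$$
The reductions of the manifolds $M_I\times\C^I$ cover $M_P$.

Apply Lemma \ref{l.disc} on $M_I$ to $\xi$ and the $\beta_i+m\xi$, $i\in I$, and set the parameter of $\xi$ equal to zero. We obtain K\"ahler structures $\F^I_t$, for $t$ in the closed polydisc of $\C^I$, which are invariant under the circle of $\xi$. Hence $\varphi_u^*\F^I_t=\F^I_{ut}$, where $\varphi$ now denotes the action defined by the $\beta_i$ themselves. By uniqueness, setting $t_i=1$ gives the family for $I-\{i\}$ wherever both are defined.

Choose a smooth map $t:\C\to\C$ of the form $t(z)=\rho(|z|)z/|z|$. We require that $\rho$ is nondecreasing, that $t(z)=z$ near $0$, and that $\rho=1$ when $|z|^2/2\ge\epsilon$. The kernel of $dt$ is a line in $T_z\C\otimes\C$. It is negative where $\rho'>0$, and is spanned by the radial vector where $\rho'=0$. On $M_I\times\C^I$ define
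$$
\widetilde\F^I_{(x,z)}=(\F^I_{t(z)})_x\oplus\bigoplus_{i\in I}\ker dt_{z_i},
$$
where $t$ is applied to each coordinate. This subbundle is Lagrangian, and is invariant under $K$ and under $(x,z)\mapsto(\varphi_ux,u^{-1}z)$. It is involutive, since $\F^I_t$ is involutive and holomorphic in $t$, and the new directions annihilate $t$. The form $h$ is negative semidefinite on it, and its null vectors are combinations of radial vectors at coordinates $z_i\ne0$.

No nonzero combination of these radial vectors is tangent to the level set (\ref{e.level}). So $h$ is negative definite on the intersection of $\widetilde\F^I$ with the complexified tangent bundle of the level set. The complexified tangent spaces to the $(S^1)^I$-orbits are null and tangent to the level set, so they meet $\widetilde\F^I$ trivially. The intersection therefore has constant rank, and it descends to an involutive negative Lagrangian subbundle on the reduction. This is a K\"ahler structure on the part of $M_P$ coming from $M_I$.

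It remains to compare these structures on overlaps. Where $\ell_i>\epsilon$, the reduction for $I$ is identified with the reduction for $I-\{i\}$ by taking $z_i$ real and positive. There $t(z_i)=1$, and $\widetilde\F^I$ is the sum of $\widetilde\F^{I-\{i\}}$ and the radial line in $z_i$. So forgetting $z_i$ identifies the two reduced structures. On the overlap for $I$ and $I'$, both structures thus agree with the one defined using $I\cap I'$. They glue to a K\"ahler structure on $M_P$. This completes the proof of Theorem \ref{t.kahler}. \endpf

\subsection{Projective manifolds and examples}

\begin{cor}\label{c.projective}
Let $X$ be a smooth complex projective variety with a linearized $G$-action, and let $M$ be the associated Hamiltonian $K$-manifold. Let $P$ be admissible, with rational $c_i$. The following are equivalent:

$(a)$ condition $(*)$ holds;

$(b)$ $X$ has an algebraic cut along $P$;

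$(c)$ $M_P$ has a K\"ahler structure;

$(d)$ $M_P$ has a K\"ahler structure whose underlying complex space is projective.
\end{cor}

Proof: Theorem \ref{t.converse} gives the equivalence of (a) and (b). A point of $X$ and a point above it in $\Spec R$ have stabilizers with the same unipotent elements. So Lemmas \ref{l.orbit}(b) and \ref{l.face} give $C_a=C(R)\cap\spn S_a$. By Theorem \ref{t.kahler}, (a) and (c) are equivalent. Finally, a power of the ample line bundle of $X$ induces a prequantum orbibundle on $M_P$ \cite{Me}. So the K\"ahler class in (c) is rational, and (d) follows from the Kodaira embedding theorem for orbifolds \cite{Ba}. \endpf

{\bf Remark.} The corollary concerns existence. We have not identified the complex structure constructed in Section 3.5 with that of $X_P$.

\begin{cor}\label{c.free}
In the situation of Theorem \ref{t.kahler}, suppose that the $G$-stabilizers of the points of some nonempty open set contain no nontrivial unipotent elements. Then $M_P$ has a K\"ahler structure if and only if $\<\beta_i,\alpha\>\ge0$ for all $i$ and all simple roots $\alpha$ whose wall meets $\Delta_P$.
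\end{cor}

Proof: At such points $C(Gy)=C(\C[G])$. This cone is generated by $S$, because $V(2\lambda-\alpha)$ occurs in $V(\lambda)\otimes V(\lambda)$ for regular $\lambda$. So $C_a$ is generated by $S_a$, by Lemma \ref{l.face}. \endpf

For example, let $G=GL_2$, with simple root $\alpha=(1,-1)$, act on the variety of flags in $\C^3$. The general stabilizer is a torus, and $\Delta$ is a rectangle with one vertex on the wall. An admissible cut fails to be K\"ahler exactly when it keeps this vertex and some outward normal is negative on $\alpha$. The normals $(1,n)$ with $n\ge2$ give the examples of \cite{Wo1}.

In general the walls alone do not decide the question. Let $V$ be the standard representation of $GL_2$, and let $X=\P^3$ have coordinate ring
$$
R={\rm Sym}\big((V\otimes{\det}^2)\oplus\det\oplus\,\C\big).
$$
Then $\Delta$ is the triangle with vertices $(3,2)$, $(1,1)$ and $(0,0)$. Cut by $\lambda_1+2\lambda_2\le5$. The new facet misses the wall, and $\beta=(1,2)$ has weights $7,8,3,0$ on $R_1$, so the cut is admissible. As in Woodward's example, $\Delta_P$ meets the wall and $\<\beta,\alpha\><0$. But $R$ has no tails, so this cut is projective.

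\begin{thebibliography}{LMTW}

\bibitem[AB]{AB} V. Alexeev and M. Brion, {\em Moduli of affine schemes with reductive group action}, J. Algebraic Geom. 14 (2005).

\bibitem[Ba]{Ba} W. Baily, {\em On the imbedding of V-manifolds in projective space}, Amer. J. Math. 79 (1957).

\bibitem[BLV]{BLV} M. Brion, D. Luna and Th. Vust, {\em Espaces homog\`enes sph\'eriques}, Invent. Math. 84 (1986).

\bibitem[BGL]{BGL} D. Burns, V. Guillemin and E. Lerman, {\em Kaehler cuts}, arXiv:math/0212062.

\bibitem[CPV]{CPV} S. Cupit-Foutou, G. Pezzini and B. Van Steirteghem, {\em Momentum polytopes of projective spherical varieties and related K\"ahler geometry}, Selecta Math. 26 (2020).

\bibitem[Do]{Do} S. Donaldson, {\em Holomorphic discs and the complex Monge--Amp\`ere equation}, J. Symplectic Geom. 1 (2002).

\bibitem[EG]{EG} D. Edidin and W. Graham, {\em Algebraic cuts}, arXiv:alg-geom/9608028.

\bibitem[Fu]{Fu} A. Fujiki, {\em On automorphism groups of compact K\"ahler manifolds}, Invent. Math. 44 (1978).

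\bibitem[HH]{HH} P. Heinzner and A. Huckleberry, {\em K\"ahlerian potentials and convexity properties of the moment map}, Invent. Math. 126 (1996).

\bibitem[Ki]{Ki} F. Kirwan, {\em Convexity properties of the moment mapping III}, Invent. Math. 77 (1984).

\bibitem[Kn1]{Kn1} F. Knop, {\em The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994).

\bibitem[Kn2]{Kn2} F. Knop, {\em Automorphisms, root systems, and compactifications of homogeneous varieties}, J. Amer. Math. Soc. 9 (1996).

\bibitem[Kn3]{Kn3} F. Knop, {\em Automorphisms of multiplicity free Hamiltonian manifolds}, J. Amer. Math. Soc. 24 (2011).

\bibitem[Le]{Le} E. Lerman, {\em Symplectic cuts}, Math. Res. Lett. 2 (1995).

\bibitem[LMTW]{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, {\em Nonabelian convexity by symplectic cuts}, Topology 37 (1998).

\bibitem[MT]{MT} J. Martens and M. Thaddeus, {\em On non-Abelian symplectic cutting}, Transform. Groups 17 (2012).

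\bibitem[Me]{Me} E. Meinrenken, {\em Symplectic surgery and the Spin$^c$-Dirac operator}, Adv. Math. 134 (1998).

\bibitem[Pa]{Pa} P.-E. Paradan, {\em Formal geometric quantization}, Ann. Inst. Fourier 59 (2009).

\bibitem[Po]{Po} V. Popov, {\em Contraction of the actions of reductive algebraic groups}, Math. USSR-Sb. 58 (1987).

\bibitem[Sj1]{Sj1} R. Sjamaar, {\em Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. 141 (1995).

\bibitem[Sj2]{Sj2} R. Sjamaar, {\em Convexity properties of the moment mapping re-examined}, Adv. Math. 138 (1998).

\bibitem[Ti]{Ti} D. Timashev, {\em Homogeneous spaces and equivariant embeddings}, Springer, 2011.

\bibitem[To]{To} S. Tolman, {\em Examples of non-K\"ahler Hamiltonian torus actions}, Invent. Math. 131 (1998).

\bibitem[Wo1]{Wo1} C. Woodward, {\em Multiplicity-free Hamiltonian actions need not be K\"ahler}, Invent. Math. 131 (1998).

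\bibitem[Wo2]{Wo2} C. Woodward, {\em Spherical varieties and existence of invariant K\"ahler structures}, Duke Math. J. 93 (1998).

\end{thebibliography}
\end{document}
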